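\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\sP}{\mathsf P}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\sB}{\mathsf B}
\newcommand{\Id}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\res}{res}

\begin{document}
\noindent{\LARGE\textbf{An elementary proof of the short-distance expansion\\[1mm] of the Painlev\'e V tau function}}
\vspace{0.6cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Lisovyy, Nagoya and Roussillon which expands the generic Painlev\'e~V tau function in irregular $c=1$ conformal blocks. The series is rewritten as a sum over particles and holes on two shifted copies of $\Z$. Averages of one rational function over this sum produce, by Liouville's theorem, a $2\times2$ matrix polynomial of degree two. Painlev\'e~V is the formula for the discriminant of the product of its off-diagonal entries. We also obtain convergence for all $t\ne0$, a Fredholm determinant representation, and the monodromy data of the solution.
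\end{abstract}

\section{Introduction and description of results}
This note deals with the main theorem of \cite{LNR}, which expresses the general Painlev\'e~V (PV) tau function through confluent conformal blocks of the 1st kind. We first recall the two objects.

\subsection{Confluent conformal blocks}
The PV parameters $\theta_0,\theta_t,\theta_*$ enter through
\[
m_1=\theta_*,\quad m_2=\theta_t+\theta_0,\quad m_3=\theta_t-\theta_0,\qquad
Q(x)=\prod_{k=1}^3(x+m_k)=x^3+e_1x^2+e_2x+e_3 .
\]
Let $\mathbb Y$ be the set of Young diagrams, and write $\lambda'$ for the transpose of $\lambda$. Put $[a]_\lambda=\prod_{(i,j)\in\lambda}(a+j-i)$ and
\[
Z_{\lambda,\mu}(\theta)=\prod_{(i,j)\in\lambda}(\lambda_i-j+\mu'_j-i+1+\theta)\prod_{(i,j)\in\mu}(\mu_i-j+\lambda'_j-i+1-\theta).
\]
At $c=1$, the conformal block and the structure constant of \cite{LNR} are
\begin{gather*}
\mathcal B(\sigma;t)=t^{\sigma^2-\theta_0^2-\theta_t^2}e^{-\theta_tt}\sum_{\lambda,\mu\in\mathbb Y}\mathcal B_{\lambda,\mu}(\sigma)\,t^{|\lambda|+|\mu|},\qquad
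\mathcal B_{\lambda,\mu}(\sigma)=\frac{\prod_{k}[m_k+\sigma]_\lambda[m_k-\sigma]_\mu}{Z_{\lambda,\lambda}(0)Z_{\mu,\mu}(0)Z_{\lambda,\mu}(2\sigma)^2},\\
\mathcal C_0(\sigma)=\prod_{\epsilon=\pm}\frac{\prod_k G(1+m_k+\epsilon\sigma)}{G(1+2\epsilon\sigma)},
\end{gather*}
where $G$ is the Barnes function, $G(z+1)=\Gamma(z)G(z)$.

\subsection{Painlev\'e V at short distances}
The logarithmic derivative $\zeta=t\frac{d}{dt}\ln\tau$ of a PV tau function satisfies
\begin{equation}\label{PV}
(t\ddot\zeta)^2=\mathcal E^2-4\bigl(\theta_t^2-\dot\zeta^2\bigr)\bigl(\theta_0^2-(\dot\zeta-\theta_*)^2\bigr),\qquad
\mathcal E:=\zeta-t\dot\zeta+2\dot\zeta(\dot\zeta-\theta_*).
\end{equation}
In \cite{LNR} this equation is written for $H=\zeta-\frac12\theta_*(t+\theta_*)$. Generic solutions are labeled by two monodromy invariants $X_\pm$ of a linear system, defined in Subsection~\ref{prelim}. We use the notation
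\[
p_0=2\cos2\pi\theta_0,\qquad p_t=2\cos2\pi\theta_t,\qquad \omega_\pm=e^{\mp i\pi\theta_*}p_0+e^{\pm i\pi\theta_*}p_t ,
\]
and call the parameters \emph{admissible} if $2\sigma\notin\Z$ and $m_k\pm\sigma\notin\Z$ for $k=1,2,3$. The theorem keeps the letter it has in \cite{LNR}.

\begin{thmB}
Let $\sigma,\eta\in\mathbb C$ with $2\sigma\notin\Z$, and consider
\begin{equation}\label{series}
\tau(t)=\sum_{n\in\Z}e^{2\pi in\eta}\,\mathcal C_0(\sigma+n)\,\mathcal B(\sigma+n;t).
\end{equation}
\begin{enumerate}
\item[(i)] The sum over $n,\lambda,\mu$ converges absolutely and locally uniformly on the universal cover of $\mathbb C\setminus\{0\}$. Unless it vanishes identically, it yields a solution of \eqref{PV}.
\item[(ii)] For admissible parameters, $\tau$ is the tau function of an isomonodromic family whose invariants are given by
\begin{equation}\label{Xpm}
2X_\pm\sin^22\pi\sigma=\omega_\pm-\omega_\mp\cos2\pi\sigma\pm4i\sum_{\epsilon=\pm}e^{i\pi\epsilon(2\eta\mp\sigma)}\prod_{k=1}^3\sin\pi(m_k-\epsilon\sigma).
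\end{equation}
\item[(iii)] Let $2\theta_0,2\theta_t\notin\Z$. Every pair $(X_+,X_-)$ outside an algebraic curve has the form \eqref{Xpm} with admissible parameters, and the tau function with this monodromy is a constant multiple of \eqref{series}.
\end{enumerate}
\end{thmB}
\noindent Since $\cos2\pi(\theta_t-\epsilon\sigma)-\cos2\pi\theta_0=-2\prod_{k=2,3}\sin\pi(m_k-\epsilon\sigma)$, formula \eqref{Xpm} is the parameterization of monodromy used in \cite{LNR}.

\subsection{Earlier proofs and the present one}
The first terms of \eqref{series} were found by Jimbo \cite{Jimbo}. The full series was conjectured in \cite{GIL13}, following the Painlev\'e~VI case \cite{GIL12}. Formulas of this type have been derived from the monodromy of degenerate fields \cite{ILT}, from bilinear relations for conformal blocks \cite{BS}, from blowup formulas \cite{JN}, and from Fredholm determinants \cite{GL,CGL,LNR}. Convergence was studied separately in \cite{ABT}.

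The review in the introduction to \cite{Gav} singles out the Fredholm determinant proof as the most economical. For PV it starts from a Riemann--Hilbert problem on a contour. It then uses Widom's differentiation formula as developed in \cite{CGL}, two matrix parametrices, a gauge transformation, the Fourier modes of two integral kernels, and the identification of Cauchy minors with Nekrasov functions from \cite[Appendix~A]{GL}.

We start from the series instead. Section~2 rewrites it as a sum over particles and holes, using an induction on columns in place of that appendix. Subsections~\ref{RHP} and~\ref{disc} derive \eqref{PV} from three recurrences for the one-particle weight. The only tools up to this point are Cauchy's determinant and Liouville's theorem. There are no integral operators, no parametrices and no representation theory. Two scalar hypergeometric connection formulas enter afterwards, only to express $X_\pm$ through $\sigma$ and $\eta$.

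Several ingredients are borrowed. The particle--hole form of the series is the minor expansion of \cite{GL,LNR}, and Vandermonde forms of Nekrasov sums appear in \cite{NO,Balogh}. Discrete Riemann--Hilbert problems, and their use to produce difference Lax pairs, are due to Borodin \cite{Bor1,Bor2}; see also \cite{BB}. Averages of characteristic polynomials over such particle--hole ensembles were studied in \cite{BSt}. The cancellation of poles in Proposition~\ref{poly} is a matrix relative of the regularity of Nekrasov's $qq$-characters \cite{Nek}. Subsection~\ref{mono} follows Jimbo's matching method, made shorter by taking $\sigma$ imaginary. Our contribution is the observation that the series \eqref{series} itself solves a discrete Riemann--Hilbert problem from which PV can be read off. We have not seen this argument elsewhere.

\section{Conformal blocks as sums over particles and holes}
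The parameters are assumed admissible until Subsection~\ref{final}.

\subsection{Weights}
Let $\X=(\sigma+\Z)\cup(-\sigma+\Z)$, and split it into $\X_+=\{\pm\sigma+k:k\ge0\}$ and $\X_-=\{\pm\sigma-k:k\ge1\}$. Define
\[
\gamma(x)=\frac1{\Gamma(1+x-\sigma)\Gamma(1+x+\sigma)},\qquad
w(x)=t^x\prod_k\Gamma(1+x+m_k)\times\begin{cases}-e^{2\pi i\eta},&x\in\sigma+\Z,\\ 1,&x\in-\sigma+\Z.\end{cases}
\]
The entire function $\gamma$ has simple zeros exactly on $\X_-$. The weights of a particle $p\in\X_+$ and of a hole $h\in\X_-$ are
\[
u(p)=w(p)\gamma(p)^2,\qquad u(h)=\frac1{w(h)\gamma'(h)^2}.
\]
From $w(x)=tQ(x)w(x-1)$ and $\gamma(x-1)=(x^2-\sigma^2)\gamma(x)$ we get
\begin{subequations}\label{rec}
\begin{alignat}{2}
u(y)\,(y^2-\sigma^2)^2&=tQ(y)\,u(y-1),\qquad&& y,\,y-1\in\X_+,\label{rec1}\\
u(y-1)\,(y^2-\sigma^2)^2&=tQ(y)\,u(y),&& y,\,y-1\in\X_-,\label{rec2}\\
4y^2\,u(y)u(y-1)&=tQ(y),&& y=\pm\sigma.\label{rec3}
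\end{alignat}
\end{subequations}
As $\deg Q=3$, the weight $u$ decays factorially in both directions.

For finite sets $\sP\subset\X_+$ and $\sH\subset\X_-$, put
\[
T(\sP,\sH)=\frac{\Delta(\sP)^2\Delta(\sH)^2}{\prod_{p\in\sP,\,h\in\sH}(p-h)^2}\prod_{y\in\sP\cup\sH}u(y),\qquad
D(t)=\sum_{|\sP|=|\sH|}T(\sP,\sH),
\]
where $\Delta$ is the Vandermonde product.

\begin{lemma}\label{conv}
For every $K>0$, the sum of $|T(\sP,\sH)|\prod_{y\in\sP\cup\sH}(2+|y|)^K$ over the pairs with $\bigl||\sP|-|\sH|\bigr|\le1$ converges, locally uniformly in $\ln t$ and the parameters.
\end{lemma}
\begin{proof}
Let $r=\max(|\sP|,|\sH|)$. By Cauchy's formula, $\Delta(\sP)\Delta(\sH)/\prod(p-h)$ is, up to sign, the $r\times r$ determinant with entries $1/(p-h)$, completed by a row or column of ones if $|\sP|\ne|\sH|$. The points of $\X$ are uniformly separated, so this determinant is at most $r!\,C^r$ in modulus.

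The $j$th smallest point, in modulus, of any subset of $\X$ satisfies $j\le C(2+|y|)$. Hence $|T|\le\prod_{y\in\sP\cup\sH}(2+|y|)^{K_0}|u(y)|$ for some $K_0$. The sum is therefore bounded by $\prod_{y\in\X}\bigl(1+(2+|y|)^{K+K_0}|u(y)|\bigr)$, which converges.
\end{proof}

\subsection{Comparison with Nekrasov functions}
\begin{lemma}\label{nek}
For $N_1\ge\lambda'_1$ and $N_2\ge\mu'_1$,
\begin{equation}\label{nekid}
Z_{\lambda,\mu}(\theta)\prod_{i=1}^{N_1}\prod_{j=1}^{N_2}\frac{\theta+\lambda_i-i-\mu_j+j}{\theta-i+j}=[N_2+\theta]_\lambda\,[N_1-\theta]_\mu .
\end{equation}
\end{lemma}
\begin{proof}
Raising $N_2$ by one multiplies both sides by $\prod_i\frac{\theta+N_2+1+\lambda_i-i}{\theta+N_2+1-i}$, and $N_1$ behaves similarly. So we may take $N_1=\lambda_1'$ and $N_2=\mu'_1$. Now delete the first column of both diagrams, keeping $N_1,N_2$ fixed. The double product does not change. The function $Z_{\lambda,\mu}$ loses the factor
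\[
\prod_{i\le N_1}(N_2+\theta+\lambda_i-i)\prod_{j\le N_2}(N_1-\theta+\mu_j-j).
\]
The right side loses the same factor, coming from the last box of each row. Induction on $|\lambda|+|\mu|$ ends the proof.
\end{proof}

Pairs $(\sP,\sH)$ with $|\sP|=|\sH|$ correspond bijectively to triples $(n,\lambda,\mu)\in\Z\times\mathbb Y^2$ through their Maya diagrams:
\[
S:=(\X_-\setminus\sH)\cup\sP=\{s+\lambda_i-i\}_{i\ge1}\cup\{-s+\mu_i-i\}_{i\ge1},\qquad s=\sigma+n.
\]
\begin{prop}\label{terms}
Under this bijection,
\[
T(\sP,\sH)=e^{2\pi in\eta}\,\frac{\mathcal C_0(s)}{\mathcal C_0(\sigma)}\,\mathcal B_{\lambda,\mu}(s)\,t^{s^2-\sigma^2+|\lambda|+|\mu|}.
\]
Consequently \eqref{series} converges, and
\begin{equation}\label{tauD}
\tau(t)=\mathcal C_0(\sigma)\,t^{\sigma^2-\theta_0^2-\theta_t^2}e^{-\theta_tt}D(t).
\end{equation}
\end{prop}
\begin{proof}
Take $N>|n|+\lambda_1'+\mu_1'$, and let $S^N$ be $S$ without the points $\pm\sigma-k$, $k>N$. It has $N_1=N+n$ points on $\sigma+\Z$ and $N_2=N-n$ points on $-\sigma+\Z$. Put
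\begin{gather*}
\varpi(x)=\Gamma(1+x+N-\sigma)\Gamma(1+x+N+\sigma)=\Gamma(1+x+N_1-s)\Gamma(1+x+N_2+s),\\
\mathcal W(S)=\Delta(S^N)^2\prod_{x\in S^N}\frac{w(x)}{\varpi(x)^2}.
\end{gather*}
The monic polynomial with roots $\X_-^N$ is $\gamma\varpi$. Canceling the common factors of two Vandermonde products gives
\[
\frac{\Delta(S^N)^2}{\Delta(\X_-^N)^2}=\frac{\Delta(\sP)^2\Delta(\sH)^2}{\prod(p-h)^2}\,\frac{\prod_{p}\gamma(p)^2\varpi(p)^2}{\prod_h\gamma'(h)^2\varpi(h)^2},
\qquad\text{so}\qquad T(\sP,\sH)=\frac{\mathcal W(S)}{\mathcal W(\X_-)}.
\]
We compute this ratio in two steps.

First pass from $(n,\emptyset,\emptyset)$ to $(n,\lambda,\mu)$. A box $(i,j)$ moves a point from $x-1$ to $x=\pm s+j-i$. This multiplies $w/\varpi^2$ by $tQ(x)(x+N_1-s)^{-2}(x+N_2+s)^{-2}$. All the boxes together contribute
\[
t^{|\lambda|+|\mu|}\prod_k[m_k+s]_\lambda[m_k-s]_\mu\Big/\Pi^2,\qquad \Pi:=[N_1]_\lambda[N_2+2s]_\lambda[N_1-2s]_\mu[N_2]_\mu .
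\]
Apply \eqref{nekid} to $(\lambda,\mu)$ with $\theta=2s$, and to $(\lambda,\lambda)$ and $(\mu,\mu)$ with $\theta\to0$. It shows that $\Delta^2$ is multiplied by $\Pi^2/\bigl(Z_{\lambda,\lambda}(0)Z_{\mu,\mu}(0)Z_{\lambda,\mu}(2s)^2\bigr)$. Thus $\mathcal W$ is multiplied by $\mathcal B_{\lambda,\mu}(s)t^{|\lambda|+|\mu|}$.

Next pass from $(n,\emptyset,\emptyset)$ to $(n+1,\emptyset,\emptyset)$. One point moves from $-s-1$ to $s$. The product of its differences with the other points changes from $\varpi(-s-1)/\Gamma(-2s)$ to $\varpi(s)/\Gamma(2+2s)$. Thus $\mathcal W$ is multiplied by
\[
-e^{2\pi i\eta}\,t^{2s+1}\frac{\Gamma(-2s)^2}{\Gamma(2+2s)^2}\prod_k\frac{\Gamma(1+m_k+s)}{\Gamma(m_k-s)}=e^{2\pi i\eta}\,t^{(s+1)^2-s^2}\,\frac{\mathcal C_0(s+1)}{\mathcal C_0(s)} .
\]
These factors telescope to the stated formula.
\end{proof}

\begin{rmk}
Let $\mathsf K_{xy}=\sqrt{u(x)}\sqrt{u(y)}/(x-y)$ if $x,y$ lie in different halves of $\X$, and $\mathsf K_{xy}=0$ otherwise. The entries of $\mathsf K$ are absolutely summable. By Cauchy's formula, its nonzero principal minors are the $T(\sP,\sH)$ with $|\sP|=|\sH|$. Hence $D=\det(\Id+\mathsf K)$, and \eqref{tauD} is a Fredholm determinant representation of $\tau$. Up to diagonal rescalings, it is the one written in \cite{LNR} in the Fourier basis.
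\end{rmk}

\begin{lemma}\label{nondeg}
If $0\le\Re\sigma\le\frac12$, then as $t\to+0$
\begin{equation}\label{first}
D=1+\frac{e_1\sigma^2+e_3}{2\sigma^2}\,t+\sum_{\pm}\frac{\kappa_\pm t^{1\pm2\sigma}}{(1\pm2\sigma)^2}+O\bigl(t^{2-2\Re\sigma}\bigr),\qquad
\kappa_\pm=-e^{\pm2\pi i\eta}\frac{\Gamma(\mp2\sigma)^2}{\Gamma(1\pm2\sigma)^2}\prod_k\frac{\Gamma(1+m_k\pm\sigma)}{\Gamma(m_k\mp\sigma)},
\end{equation}
and the operator $t\partial_t$ may be applied to this expansion. For all admissible parameters, $\tau\not\equiv0$ and $\dot\zeta$ is not constant.
\end{lemma}
\begin{proof}
Besides $1$, the displayed terms are the four weights $T(\{p\},\{h\})$ with $p=\pm\sigma$ and $h=\pm\sigma-1$. In all other terms the exponent of $t$ has real part at least $2-2\Re\sigma$, so Lemma~\ref{conv} gives the estimate.

The substitutions $(\sigma,\eta)\mapsto(\sigma+1,\eta)$ and $(\sigma,\eta)\mapsto(-\sigma,-\eta)$ change \eqref{series} only by constant factors. So for the last claim we may assume $0\le\Re\sigma\le\frac12$. If the claim failed, $D$ would have the form $Ct^ae^{bt}$. This contradicts \eqref{first}, because $\kappa_-\ne0$ and $2\sigma\notin\Z$.
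\end{proof}

\section{Painlev\'e V}
\subsection{Preliminaries}\label{prelim}
\textbf{3.1.1. Lax pair.} Let $\sigma_z=\diag(1,-1)$, and consider
\begin{equation}\label{lin}
\partial_z\Phi=\Phi A(z),\qquad A(z)=\frac{t\sigma_z}2+\frac{A_0}z+\frac{A_1}{z-1},\qquad A_j=\begin{pmatrix}x_j&b_j\\c_j&-x_j\end{pmatrix}.
\end{equation}
Here $A_0$ and $A_1$ have eigenvalues $\pm\theta_0$ and $\pm\theta_t$, and $x_0+x_1=\theta_*$. The deformation equations are
\begin{equation}\label{defo}
t\dot A_0=[A_0,A_1-\theta_*\sigma_z],\qquad t\dot A_1=\bigl[A_1,A_0+(\tfrac t2-\theta_*)\sigma_z\bigr].
\end{equation}

\noindent\textbf{3.1.2. Tau function.} In the normalization of \cite{LNR}, the tau function of a solution of \eqref{defo} is defined by $\zeta=\Tr A_0A_1+tx_1$. Differentiating with the help of \eqref{defo}, one finds
\begin{equation}\label{jet}
x_1=\dot\zeta,\qquad b_1c_0-b_0c_1=t\ddot\zeta,\qquad b_1c_0+b_0c_1=\mathcal E.
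\end{equation}
Since $b_0c_0=\theta_0^2-x_0^2$ and $b_1c_1=\theta_t^2-x_1^2$, these relations imply \eqref{PV}.

Conversely, let $\zeta$ solve \eqref{PV}. Wherever $\dot\zeta^2\ne\theta_t^2$, the relations \eqref{jet} determine a system \eqref{lin} up to diagonal conjugation. We denote by $A[\zeta]$ the representative
\begin{equation}\label{Azeta}
x_1=\theta_*-x_0=\dot\zeta,\qquad c_1=1,\qquad b_1=\theta_t^2-\dot\zeta^2,\qquad b_0=\frac{\mathcal E-t\ddot\zeta}2,\qquad c_0=\frac{\mathcal E+t\ddot\zeta}{2b_1}.
\end{equation}
Up to diagonal conjugation, $A[\zeta]$ solves \eqref{defo} near any point $t_0$ where also $\ddot\zeta\ne0$. Indeed, the solution of \eqref{defo} with initial value $A[\zeta](t_0)$ yields a solution of \eqref{PV} with the same $2$-jet as $\zeta$. The two coincide, because near this jet \eqref{PV} can be solved analytically for $\ddot\zeta$.
\vspace{0.2cm}

\noindent\textbf{3.1.3. Monodromy.} Let $\Re t>0$. In the half-plane $\Im z>0$, the canonical solution $\Phi\simeq e^{(tz/2+\theta_*\ln z)\sigma_z}$ has rows $\phi_1$ and $\phi_2$. Up to scalars, they are characterized by their decay as $z\to-\infty$ and $z\to+\infty$, respectively. Counterclockwise loops around $0$ and $1$, based in this half-plane, send $\Phi$ to $M_0\Phi$ and $M_t\Phi$. One has $M_0M_t=S_2^{-1}e^{2\pi i\theta_*\sigma_z}S_1^{-1}$, where the Stokes matrices $S_1$ and $S_2$ are upper and lower unipotent. We can therefore write\footnote{In \cite{LNR} the factors are displayed in the opposite order. The order used here is the one that agrees with the cyclic relation and the trace formulas given there.}
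\[
M_0=S_2^{-1}e^{i\pi\theta_*\sigma_z}X,\qquad M_t=X^{-1}e^{i\pi\theta_*\sigma_z}S_1^{-1},\qquad X=\begin{pmatrix}X_+&W\\V&X_-\end{pmatrix},\quad\det X=1 .
\]
In particular,
\begin{equation}\label{Xdef}
X_+=e^{-i\pi\theta_*}(M_0)_{11},\qquad X_-=e^{-i\pi\theta_*}(M_t)_{11}.
\end{equation}
The traces $\Tr M_0=p_0$ and $\Tr M_t=p_t$ fix $(S_2)_{21}W$ and $(S_1)_{12}V$, while $VW=X_+X_--1$. So if $X_+X_-\ne1$, the pair $X_\pm$ determines all these matrices up to diagonal conjugation.

We use three standard facts \cite{JMU,FIKN}.
\begin{itemize}
\item The solutions $\phi_{1,2}$ depend holomorphically on the coefficients of the system, including the positions of its finite poles.
\item The equations \eqref{defo} preserve $M_0,M_t,S_1,S_2$.
\item If $2\theta_0,2\theta_t\notin\Z$, these matrices and $t$ determine $A(z)$. (The ratio of two canonical solutions with the same data is entire and tends to $\Id$.)
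\end{itemize}

\subsection{Discrete Riemann--Hilbert problem}\label{RHP}
Attach to each configuration the rational function
\[
R(x)=\frac{\prod_{p\in\sP}(x-p)}{\prod_{h\in\sH}(x-h)},
\]
and write $\langle F\rangle_j=D^{-1}\sum_{|\sP|-|\sH|=j}T(\sP,\sH)F(\sP,\sH)$. For $t$ with $D(t)\ne0$, define
\[
Y(x)=\begin{pmatrix}\langle R(x)\rangle_0&\langle R(x)^{-1}\rangle_1\\ \langle R(x)\rangle_{-1}&\langle R(x)^{-1}\rangle_0\end{pmatrix}.
\]
Let $E_{ij}$ be the matrix units, and set
\[
J_p(x)=\Id+\frac{u(p)}{x-p}E_{12}\quad(p\in\X_+),\qquad J_h(x)=\Id+\frac{u(h)}{x-h}E_{21}\quad(h\in\X_-).
\]
Below, $x\to\infty$ always means at a fixed positive distance from $\X$. There are arbitrarily large circles at such a distance, so Liouville's theorem applies to entire functions estimated in this sense.

\begin{prop}\label{Yprop}
The matrix $Y$ is holomorphic outside $\X$, and $YJ_y^{-1}$ is holomorphic at each $y\in\X$. Moreover $\det Y=1$, and
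\begin{equation}\label{Yinf}
Y(x)=\Id+Y_1x^{-1}+Y_2x^{-2}+O(x^{-3}),\qquad (Y_1)_{22}=t\dot D/D .
\end{equation}
The expansion is locally uniform in $t$.
\end{prop}
\begin{proof}
Each rational function averaged in $Y$ has simple poles, and at infinity it tends to $1$ (on the diagonal) or to $0$ (off the diagonal). In any of its residues, pair the linear factors of the numerator with those of the denominator; at most one is left over. Since
\[
\Bigl|\frac{y-y'}{y-y''}\Bigr|\le1+C|y'-y''|\qquad\text{for distinct }y,y''\in\X,
\]
the residue is bounded by $\prod_{\sP\cup\sH}(2+|y|)^{K}$ for a fixed $K$. By Lemma~\ref{conv} and partial fractions,
\[
Y(x)=\Id+\sum_{y\in\X}\frac{Y^{[y]}}{x-y},\qquad\text{with}\quad\sum_y|y|^k\|Y^{[y]}\|<\infty\quad\text{for all }k .
\]
This gives the expansion \eqref{Yinf}. For $|\sP|=|\sH|$, the coefficient of $x^{-1}$ in $R^{-1}$ is $\sum p-\sum h$. This is also the exponent of $t$ in $T$, whence the formula for $(Y_1)_{22}$.

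The first column of $Y$ has poles only on $\X_-$, and the second only on $\X_+$. Adding a particle $p\notin\sP$ multiplies $T$ by $u(p)R(p)^2$ and multiplies $R(x)$ by $x-p$. Adding a hole $h\notin\sH$ multiplies $T$ by $u(h)R(h)^{-2}$ and divides $R(x)$ by $x-h$. Therefore
\[
\res_{x=p}\langle R(x)^{-1}\rangle_{j+1}=u(p)\langle R(p)\rangle_j,\qquad
\res_{x=h}\langle R(x)\rangle_{j-1}=u(h)\langle R(h)^{-1}\rangle_j .
\]
Configurations that already contain $p$ or $h$ contribute zero on the right. These identities say that $YJ_y^{-1}$ is regular at $y$. It follows that $\det Y$ is entire, and so it equals $1$.
\end{proof}

\subsection{Painlev\'e V as a discriminant}\label{disc}
Put $f=\sigma^2+t\dot D/D$, and define
\[
\sL(x)=Y(x)\diag(d_1,d_2)\,Y(x-1)^{-1},\qquad d_1=\frac{tQ(x)}{x^2-\sigma^2},\qquad d_2=x^2-\sigma^2 .
\]

\begin{prop}\label{poly}
The matrix $\sL$ is a polynomial in $x$. With $\Omega=[Y_1,E_{22}]$, it satisfies
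\begin{gather}
\sL=x^2E_{22}+x(tE_{11}+\Omega)+\sL(0),\qquad \det\sL=tQ(x),\qquad \Tr\sL=x^2+t(x+e_1)-f,\label{Lshape}\\
t\partial_t\sL(x)=\sB(x)\sL(x)-\sL(x)\sB(x-1),\qquad\text{where}\quad \sB(x)=xE_{11}-\Omega.\label{Lax}
\end{gather}
\end{prop}
\begin{proof}
Poles can occur only at points $y\in\X$. By Proposition~\ref{Yprop}, it suffices to show that $J_y(x)\diag(d_1,d_2)J_{y-1}(x-1)^{-1}$ is regular at $y$. Write $\varepsilon=x-y$. In the three cases of \eqref{rec}, this matrix equals respectively
\begin{gather*}
\begin{pmatrix}d_1&\frac{u(y)d_2-u(y-1)d_1}\varepsilon\\0&d_2\end{pmatrix},\qquad
\begin{pmatrix}d_1&0\\\frac{u(y)d_1-u(y-1)d_2}\varepsilon&d_2\end{pmatrix},\qquad
\begin{pmatrix}d_1-\frac{u(y)u(y-1)d_2}{\varepsilon^2}&\frac{u(y)d_2}\varepsilon\\-\frac{u(y-1)d_2}\varepsilon&d_2\end{pmatrix}.
\end{gather*}
In the third case $d_2=\varepsilon(2y+\varepsilon)$. So each matrix has at most a simple pole in a single entry, and the residue vanishes by \eqref{rec1}, \eqref{rec2} and \eqref{rec3}, respectively.

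Thus $\sL$ is entire. Its form in \eqref{Lshape} follows from \eqref{Yinf} and $d_1=t(x+e_1)+O(x^{-1})$. Its determinant is $d_1d_2$. For the trace, use $Y(x-1)^{-1}Y(x)=\Id-Y_1x^{-2}+O(x^{-3})$.

Now let $\Psi=Yt^{xE_{11}}$. The numbers $u(p)t^{-p}$ and $u(h)t^{h}$ do not depend on $t$. Hence near each $y\in\X$, the matrix $\Psi$ is a holomorphic invertible matrix times the $t$-independent matrix $J_y|_{t=1}$. Consequently
\[
t\dot\Psi\Psi^{-1}=t\dot YY^{-1}+xYE_{11}Y^{-1}
\]
is entire, and by \eqref{Yinf} it equals $\sB(x)$. Finally, $\sL=\Psi(x)\diag(d_1/t,d_2)\Psi(x-1)^{-1}$, and the middle factor does not depend on $t$. This gives \eqref{Lax}.
\end{proof}

\begin{prop}\label{solves}
The series \eqref{series} yields a solution of \eqref{PV}.
\end{prop}
\begin{proof}
The matrix $\Omega$ is off-diagonal. Write $\sL_{12}=bx+b'$ and $\sL_{21}=cx+c'$, so that $\Omega=bE_{12}+cE_{21}$. Put $g=f-t\dot f$. The trace of \eqref{Lax} reads $t\partial_t\Tr\sL=\sL_{11}$. Together with \eqref{Lshape}, it gives
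\[
\sL_{11}=t(x+e_1-\dot f),\qquad \sL_{22}=x^2-g .
\]
The $(2,2)$ entry of \eqref{Lax} then reads $t^2\ddot f=bc'-b'c$. The formula for $\det\sL$ becomes
\[
(bx+b')(cx+c')=\sL_{11}\sL_{22}-tQ(x)=-t\bigl[\dot f\,x^2+(g+e_2)\,x+(e_1-\dot f)g+e_3\bigr].
\]
The left side has discriminant $(bc'-b'c)^2=t^4\ddot f^{\,2}$. Equating discriminants, we obtain
\[
(t\ddot f)^2=(g+e_2)^2-4\dot f\bigl[(e_1-\dot f)g+e_3\bigr]=\bigl[g+e_2+2\dot f(\dot f-e_1)\bigr]^2-4\dot f\,Q(\dot f-e_1).
\]
By \eqref{tauD}, $\zeta=f-\theta_0^2-\theta_t^2-\theta_tt$. Since $e_1=\theta_*+2\theta_t$ and $e_2=\theta_t^2-\theta_0^2+2\theta_t\theta_*$, the last square bracket is $\mathcal E$. Also $\dot f\,Q(\dot f-e_1)=(\dot\zeta^2-\theta_t^2)\bigl((\dot\zeta-\theta_*)^2-\theta_0^2\bigr)$. This is \eqref{PV}.
\end{proof}

\subsection{Monodromy of the solution}\label{mono}
By Lemma~\ref{nondeg}, the system $A[\zeta]$ attached to \eqref{series} is defined for all $t$ with $\Re t>0$ outside a discrete set. By Subsection~\ref{prelim}, its invariants $X_\pm$ and $\Tr M_0M_t$ do not depend on $t$. They are holomorphic functions on the connected set of admissible parameters.

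\begin{prop}\label{monprop}
The invariants $X_\pm$ are given by \eqref{Xpm}, and $\Tr M_0M_t=2\cos2\pi\sigma$.
\end{prop}
\begin{proof}
By analyticity, it suffices to treat a nonempty open subset of the real hypersurface $\Re\sigma=0$. So let $\sigma$ be imaginary and the other parameters generic. Let $t\to+0$ along the geometric sequence on which $t^{2\sigma}=1$.
\vspace{0.1cm}

\noindent\emph{Limit of the residues.} Put $a=(\sigma^2+\theta_t^2-\theta_0^2)/2\sigma$. By \eqref{first}, up to errors $O(t)$,
\begin{equation}\label{lim}
\zeta=\sigma^2-\theta_0^2-\theta_t^2,\qquad \dot\zeta=\frac{\theta_*a}\sigma+\kappa_++\kappa_-,\qquad t\ddot\zeta=2\sigma(\kappa_+-\kappa_-).
\end{equation}
By \eqref{Azeta}, the residues therefore converge at the rate $O(t)$. From now on $A_0,A_1$ denote their limits.

The matrix $\Sigma=A_0+A_1$ has eigenvalues $\pm\sigma$, and $\Sigma_{11}=\theta_*$. Let $v_\pm$ be its left eigenvectors with first component $1$, and write $v_\epsilon A_1=\sum_{\epsilon'} a_{\epsilon\epsilon'}v_{\epsilon'}$. Computing $\Tr\Sigma A_1$ gives $a_{++}=-a_{--}=a$. Since $(1,0)=\sum_\epsilon\frac{\sigma+\epsilon\theta_*}{2\sigma}v_\epsilon$, we have
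\[
(A_1)_{11}=\frac{\theta_*a}\sigma+\frac{(\sigma-\theta_*)a_{-+}+(\sigma+\theta_*)a_{+-}}{2\sigma},\qquad
[A_1,\Sigma]_{11}=(\sigma-\theta_*)a_{-+}-(\sigma+\theta_*)a_{+-}.
\]
By \eqref{jet}, these are the limits of $\dot\zeta$ and $t\ddot\zeta$. Comparison with \eqref{lim} yields
\begin{equation}\label{amp}
(\sigma-\theta_*)\,a_{-+}=2\sigma\kappa_+ .
\end{equation}

\noindent\emph{Matching.} At fixed $z$, and at fixed $\xi=tz$, the system tends respectively to
\[
z\partial_z\phi=\phi\Bigl(\Sigma+\frac{A_1}{z-1}\Bigr)\quad\text{(inner)},\qquad
\xi\partial_\xi\phi=\phi\Bigl(\Sigma+\frac{\xi\sigma_z}2\Bigr)\quad\text{(outer)}.
\]
The inner system has a basis $F_\pm\sim z^{\pm\sigma}v_\pm$ as $z\to\infty$. The outer one has a basis $\tilde F_\pm\sim\xi^{\pm\sigma}v_\pm$ as $\xi\to0$. We say that a multiple of $F_++\alpha F_-$, or of $\tilde F_++\alpha\tilde F_-$, has \emph{slope} $\alpha$.

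The monodromy matrices tend to those of the inner system, and the decaying solutions $\phi_{1,2}$ tend to those of the outer system. To compare the two, take $z=ir$ with $\rho\le r\le1/(\rho t)$ and $\rho$ large. On this segment $z^{\pm\Sigma}$ is bounded, and $zA(z)-\Sigma=O(tr+1/r)$. By Gronwall's inequality, for any solution $\phi$ the values of $\phi z^{-\Sigma}$ at the two ends differ by a factor $\Id+O(1/\rho)$, uniformly in $t$. Also $\xi^{\pm\sigma}=t^\sigma z^{\pm\sigma}$. Letting $t\to0$ and then $\rho\to\infty$, we see that $\phi_1$ and $\phi_2$ have the same limiting slopes in the inner basis as in the outer one.
\vspace{0.1cm}

\noindent\emph{Outer slopes.} The first component of an outer solution satisfies
\[
(\xi\partial_\xi)^2y=\bigl(\sigma^2+(\theta_*+\tfrac12)\xi+\tfrac14\xi^2\bigr)y .
\]
For $\phi_1$ and $\phi_2$ it is therefore proportional to $\xi^{-1/2}W_{\theta_*+1/2,\sigma}(e^{-i\pi}\xi)$ and $\xi^{-1/2}W_{-\theta_*-1/2,\sigma}(\xi)$, respectively. The Whittaker function satisfies \cite[\S13.14]{DLMF}
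\[
\xi^{-1/2}W_{\kappa,\sigma}(\xi)=\sum_{\epsilon=\pm}\frac{\Gamma(-2\epsilon\sigma)}{\Gamma(\frac12-\kappa-\epsilon\sigma)}\,\xi^{\epsilon\sigma}\bigl(1+O(\xi)\bigr).
\]
With $s_k^\pm=\sin\pi(m_k\pm\sigma)$, the slopes of $\phi_2$ and $\phi_1$ are thus
\[
\alpha_2=\frac{\Gamma(2\sigma)\Gamma(1+\theta_*-\sigma)}{\Gamma(-2\sigma)\Gamma(1+\theta_*+\sigma)},\qquad \alpha_1=e^{2\pi i\sigma}\frac{s_1^-}{s_1^+}\,\alpha_2 .
\]

\noindent\emph{Inner slopes.} Write an inner solution as $y_+v_++y_-v_-$. Then $a_{-+}y_-=(z-1)(z\partial_z-\sigma)y_+-ay_+$, so $y_+$ satisfies a second order Fuchsian equation singular only at $0,1,\infty$. At infinity,
\[
y_+\sim z^\sigma\quad\text{for }F_+,\qquad y_+\sim-\frac{a_{-+}}{1+2\sigma}z^{-\sigma-1}\quad\text{for }F_-.
\]
The exponents at $0$ and $1$ are $\pm\theta_0$ and $\pm\theta_t$, since the Fuchs relation leaves no room to raise them by integers. Hence the eigenvector of $M_0$ with eigenvalue $e^{2\pi i\theta_0}$ has
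\[
y_+=z^{\theta_0}(1-z)^{\theta_t}\,{}_2F_1(m_2-\sigma,\,m_2+\sigma+1;\,1+2\theta_0;\,z).
\]
By \cite[\S15.8]{DLMF}, at infinity ${}_2F_1(a_1,a_2;a_3;z)$ is the sum of $\frac{\Gamma(a_3)\Gamma(a_2-a_1)}{\Gamma(a_2)\Gamma(a_3-a_1)}(-z)^{-a_1}\bigl(1+O(z^{-1})\bigr)$ and the same expression with $a_1\leftrightarrow a_2$. Here $-z=e^{-i\pi}z$. The slope of this eigenvector is therefore
\[
\beta_+=-\frac{e^{2\pi i\sigma}}{a_{-+}}\,\frac{\Gamma(-2\sigma)\Gamma(1+m_2+\sigma)\Gamma(1-m_3+\sigma)}{\Gamma(1+2\sigma)\Gamma(m_2-\sigma)\Gamma(-m_3-\sigma)}=e^{2\pi i(\sigma-\eta)}\frac{s_3^+}{s_3^-}\,\alpha_2 .
\]
The last equality uses \eqref{amp}, the value of $\kappa_+$ and the reflection formula. The slope $\beta_-$ of the other eigenvector is obtained by exchanging $m_2$ and $m_3$.
\vspace{0.1cm}

\noindent\emph{Conclusion.} Rescale $F_-$ so that $\alpha_2=1$. In the basis $F_\pm$, the product $M_0^FM_t^F$ equals $e^{2\pi i\sigma\sigma_z}$, which proves the trace formula. The diagonal entries of $M_0^F$ follow from $\Tr M_0^F=p_0$ and $\Tr M_t^F=p_t$. Its left eigenvectors are $(1,\beta_\pm)$, so its lower and upper off-diagonal entries are $2i\sin2\pi\theta_0/(\beta_+-\beta_-)$ and $-\beta_+\beta_-$ times this number. Using $s_3^+s_2^--s_2^+s_3^-=\sin2\pi\theta_0\sin2\pi\sigma$, we find
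\begin{align*}
2i\sin2\pi\sigma\;M_0^F&=\begin{pmatrix}p_0e^{2\pi i\sigma}-p_t&4e^{2\pi i(\sigma-\eta)}s_2^+s_3^+\\-4e^{2\pi i(\eta-\sigma)}s_2^-s_3^-&p_t-p_0e^{-2\pi i\sigma}\end{pmatrix},\\
2i\sin2\pi\sigma\;M_t^F&=\begin{pmatrix}p_te^{2\pi i\sigma}-p_0&-4e^{-2\pi i\eta}s_2^+s_3^+\\4e^{2\pi i\eta}s_2^-s_3^-&p_0-p_te^{-2\pi i\sigma}\end{pmatrix}.
\end{align*}
The rows $\phi_1,\phi_2$ have coordinates $(1,\alpha_1)$ and $(1,1)$, and $1-\alpha_1=e^{i\pi(\sigma-\theta_*)}\sin2\pi\sigma/s_1^+$. Thus \eqref{Xdef} becomes
\[
X_+\sin2\pi\sigma=\bigl(e^{-i\pi\sigma}s_1^+,\;e^{i\pi\sigma}s_1^-\bigr)\,M_0^F\begin{pmatrix}1\\-1\end{pmatrix},
\]
and the same formula with $M_t^F$ gives $X_-$. Multiplying out, we obtain \eqref{Xpm}.
\end{proof}

\subsection{Proof of Theorem B}\label{final}
For admissible parameters, (i) and (ii) are Propositions~\ref{terms}, \ref{solves} and~\ref{monprop}.

To obtain (i) for arbitrary $m_k$, note that each term of \eqref{series} is entire in $m_1,m_2,m_3$. Surround each $m_k$ by a small circle avoiding $\pm\sigma+\Z$. On the product of these circles the series converges absolutely and uniformly, so by Cauchy's integral formula it also does inside. After clearing denominators, \eqref{PV} is a polynomial identity in $t$, $\tau$ and the derivatives of $\tau$. It therefore extends by continuity.

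For (iii), view \eqref{Xpm} as a regular map $(e^{i\pi\sigma},e^{2\pi i\eta})\mapsto(X_+,X_-)$ on the Zariski open set of admissible values. The product $X_+X_-$ is not constant in $\eta$, so generically $X_+X_-\ne1$. In that case $X_\pm$ determine $\Tr M_0M_t=2\cos2\pi\sigma$. For given $\sigma$ they also determine $e^{2\pi i\eta}$, because $e^{-i\pi\sigma}X_++e^{i\pi\sigma}X_-$ is a nonconstant affine function of it. The map is thus generically finite, and its image contains the complement of an algebraic curve. We enlarge this curve to include $X_+X_-=1$.

By Subsection~\ref{prelim}, any system with such invariants $X_\pm$ coincides with $A[\zeta]$ up to diagonal conjugation. Its tau function is therefore a constant multiple of \eqref{series}. \qed

\section{Discussion}
The derivation of \eqref{PV} uses only the recurrences \eqref{rec} and the degree of $Q$. We expect the same argument to work for Painlev\'e~III when $\deg Q<3$, and for Painlev\'e~VI when $\deg Q=4$ and $|t|$ is small. We have not carried out these cases here.

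The other results of \cite{LNR}, on conformal blocks of the 2nd kind and on the behavior as $t\to\infty$, lie outside the scope of this note. It would be interesting to know whether the long-distance expansions can be extracted from the large $t$ asymptotics of $Y(x)$.

\end{document}
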